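\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathrm G}
\newcommand{\N}{\mathrm N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
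\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title[Optimal systole growth up congruence towers]{Optimal systole growth up congruence towers\\ for arithmetic locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute, up to a bounded error, the systoles of the principal congruence covers of standard special linear manifolds and of all non-trialitarian arithmetic manifolds of rank one, assuming the base is congruence. For an arbitrary arithmetic quotient of the symmetric space of a simple Lie group $\cG$, with least sectional curvature $-1$, we show that these covers satisfy $\sys\ge\frac{4}{\dim\cG}\log\Vol-c$. This constant is optimal for every $\cG$. As an application we obtain closed complex hyperbolic $n$-manifolds whose systoles reach the fraction $\frac{n+1}{n+2}$ of the upper bound imposed by volume growth.
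\end{abstract}

\maketitle

\section{Introduction}

For a locally symmetric manifold $M$ of noncompact type and finite volume, the \emph{systole} $\sys(M)$ is the length of a shortest closed geodesic. If $M$ is closed, then a ball of radius $\sys(M)/2$ embeds in $M$, and so
\begin{equation}\label{eq:ball}
\sys(M)\le\frac{2}{\delta}\log\Vol(M)+C,
\end{equation}
where $\delta$ is the volume entropy of the universal cover $X$ and $C$ depends only on $X$.

Congruence covers show that the logarithm in \eqref{eq:ball} is the right order of growth. Gromov \cite[3.C.6]{Gr} observed that the principal congruence covers $M_I$ of a compact arithmetic manifold satisfy
\begin{equation}\label{eq:growth}
\sys(M_I)\ge c_1\log\Vol(M_I)-c_2
\end{equation}
for some $c_1>0$, and the problem is to find the best $c_1$. Buser and Sarnak \cite{BS} and Katz, Schaps and Vishne \cite{KSV} obtained $4/3$ for surfaces, and the latter authors obtained $2/3$ for hyperbolic $3$-manifolds. Murillo treated Hilbert modular varieties \cite{M1} and real hyperbolic manifolds of the first type \cite{M2}. Lapan, Linowitz and Meyer \cite{LLM} gave an explicit constant for every arithmetic simple locally symmetric manifold, and Kim \cite{Kim} improved their constants in several cases. In higher dimensions the optimal constant is known for real hyperbolic manifolds of the first type (D\'oria and Murillo, in the appendix to \cite{M2}) and for compact quaternionic hyperbolic manifolds (Emery, Kim and Murillo \cite{EKM}). See \cite{M3} for a recent survey.

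Our aim is to replace the constants of \cite{LLM} and \cite{Kim} by optimal ones. We scale every irreducible symmetric space so that its least sectional curvature is $-1$. This agrees with the geometric metric of \cite{LLM} on $\SL_n(\R)/\SO(n)$ and with the usual metrics on hyperbolic spaces. Principal congruence subgroups are taken in the simply connected group $\G$ over the field of definition $k$, and the level $I$ is any nonzero ideal of $\cO_k$. We call $M$ \emph{congruence} if its fundamental group contains the image of one of these subgroups. Section \ref{sec:prelim} has the precise definitions.

We begin with \emph{special linear manifolds} of degree $n$, that is, finite volume quotients of $\SL_n(\R)/\SO(n)$. If such a manifold is arithmetic, then $\G$ is the norm one group or the special unitary group of a central simple algebra $\Mat_m(D)$ of degree $n$, with $D$ a division algebra. We call $d=\deg D$ the \emph{index} of the manifold. As in \cite{LLM}, the manifold is \emph{standard} if $\G$ is the norm one group of an algebra over $\Q$. Put
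\[
\kappa(1)=4,\qquad \kappa(d)=\sqrt{8d}\quad(d\text{ even}),\qquad
\kappa(d)=\sqrt{\frac{8d^3}{d^2-1}}\quad(d\ge3\text{ odd}).
\]

\begin{mainthm}\label{thm:A}
Let $M$ be an arithmetic special linear manifold of degree $n\ge2$ and index $d$. There is a constant $c$ such that for all $I$,
\[
\sys(M_I)\ge\frac{\kappa(d)}{n^2-1}\log\Vol(M_I)-c.
\]
If $M$ is standard and congruence, then
\[
\sys(M_I)=\frac{\kappa(d)}{n^2-1}\log\Vol(M_I)+O(1).
\]
\end{mainthm}

The constant in \cite[Theorem A]{LLM} is $\frac{2\sqrt2}{n(n^2-1)}$, and Kim's constant, for prime $I$, is $\frac{\sqrt2}{n^2-1}$. Theorem \ref{thm:A} improves the latter by a factor of at least $2\sqrt{\max\{d,2\}}$. It also shows that the true constant depends on the commensurability class of $M$.

The same dependence appears for complex hyperbolic manifolds. Here $\G$ is the special unitary group of an algebra $\Mat_m(D)$ of degree $n+1$, and we again call $d=\deg D$ the index.

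\begin{mainthm}\label{thm:B}
Let $M$ be an arithmetic manifold of rank one. Then \eqref{eq:growth} holds for all $I$ with
\[
c_1=\begin{cases}
\dfrac{8}{n(n+1)}&\text{if }X=\HH^n_\R,\\[9pt]
\dfrac{2\max\{d,2\}}{n(n+2)}&\text{if $X=\HH^n_\C$ and $M$ has index $d$},\\[9pt]
\dfrac{4}{(n+1)(2n+3)}&\text{if }X=\HH^n_{\mathbf H},\\[9pt]
\dfrac1{13}&\text{if }X=\HH^2_{\mathbf O},
\end{cases}
\]
where $n\ge2$. If $M$ is congruence and is not a trialitarian real hyperbolic $7$-manifold, then $\sys(M_I)=c_1\log\Vol(M_I)+O(1)$.
\end{mainthm}

For real hyperbolic manifolds of the first type and for quaternionic hyperbolic manifolds, these are the optimal constants of \cite{M2} and \cite{EKM}. For real hyperbolic manifolds of the second type, Kim obtained $\frac4{n(n+1)}$. In the complex case he obtained $\frac{4}{n(n+2)}$ when $d=1$ and $\frac2{n(n+2)}$ when $d>1$. The optimal constant in the complex case was left open in \cite{LLM} and is listed as unknown in \cite{M3}.

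For general manifolds, the constants in \cite[Theorems C and D]{LLM} deteriorate as the volume of the base grows. The next theorem removes this dependence.

\begin{mainthm}\label{thm:C}
Let $\cG$ be a noncompact simple Lie group, real or complex, of real dimension $\dim\cG$. Let $M$ be an arithmetic quotient of its symmetric space. There is a constant $c$ such that for all $I$,
\[
\sys(M_I)\ge\frac{4}{\dim\cG}\log\Vol(M_I)-c.
\]
For every $\cG$ there is an $M$ for which the two sides differ by $O(1)$. If the congruence subgroups are instead taken in any group isogenous to $\G$, the inequality holds with $2$ in place of $4$.
\end{mainthm}

The last sentence covers the towers of \cite{LLM} that are built from adjoint or orthogonal groups. We prove the inequality more generally for irreducible arithmetic quotients of products; see \eqref{eq:product}.

Finally, we compare our bounds with \eqref{eq:ball}. Let $\sigma(X)$ be the limit superior of $\delta\sys(M)/(2\log\Vol(M))$ over closed manifolds $M$ covered by $X$, as $\Vol(M)\to\infty$. Then $\sigma(X)\le1$, and the Buser--Sarnak surfaces give $\sigma(\HH^2_\R)\ge2/3$.

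\begin{maincor}\label{cor:D}
For every $n\ge2$,
\[
\sigma(\HH^n_\C)\ge\frac{n+1}{n+2}
\qquad\text{and}\qquad
\sigma\bigl(\SL_n(\R)/\SO(n)\bigr)>\frac1{\sqrt3}.
\]
\end{maincor}

Thus \eqref{eq:ball} is asymptotically sharp for complex hyperbolic manifolds of large dimension. The constants previously available in these two families give lower bounds for $\sigma$ that tend to $0$ as $n\to\infty$.

The lower bounds all come from the Congruence--Length Bounds Theorem \ref{thm:CL}. The earlier works estimate the trace of an element of a congruence subgroup. We instead bound from below the Mahler measure of every nontrivial character value of the element, and combine these bounds using the geometry of the coroot lattice. The link between Mahler measure and translation length is well known; see for example \cite{LLM2,FP}. For the upper bounds we write down characteristic polynomials and then realize them in the congruence subgroup.

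\begin{rmk}
All statements about $M_I$ are proved for orbifolds as well. We do not determine the exact constant for nonstandard special linear manifolds, for trialitarian $7$-manifolds, or over a noncongruence base. In those cases we prove only the lower bounds.
\end{rmk}

\section{Preliminaries on Metrics, Lengths, and Congruence Covers}\label{sec:prelim}

We use \cite{H} for symmetric spaces and \cite{PR,W} for arithmetic groups.

Let $k$ be a number field and $\G\subset\SL_l$ a connected, absolutely almost simple $k$-group. It is simply connected unless we say otherwise. Let $V$ be the set of archimedean places $v$ at which $\G(k_v)$ is noncompact, and assume $V\neq\emptyset$. Put
\[
\cG=\prod_{v\in V}\G(k_v),\qquad n_v=[k_v:\R],\qquad \nu=\sum_{v\in V}n_v^2,
\]
and let $X=\prod_{v\in V}X_v$ be the symmetric space of $\cG$. The group $\cG$ is simple when $V$ consists of a single place $v_0$. In that case all other archimedean places are real, and $\dim\cG=\sqrt\nu\,\dim\G$.

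For a nonzero ideal $I\subset\cO_k$ of norm $\N(I)$, let $\Gamma(I)$ be the group of $\gamma\in\G(k)\cap\SL_l(\cO_k)$ with $\gamma\equiv1\bmod I$. Let $\overline\Gamma(I)$ be its image in the isometry group of $X$. An arithmetic orbifold is a quotient $M=\Lambda\backslash X$ with $\Lambda$ commensurable with $\overline\Gamma(\cO_k)$. Its \emph{principal congruence covers} are
\[
M_I=(\Lambda\cap\overline\Gamma(I))\backslash X.
\]
The systole of $M_I$ is the least positive translation length $\ell(\gamma)$ of a semisimple element $\gamma\in\Lambda\cap\overline\Gamma(I)$. Implied constants may depend on $M$ and on the embedding $\G\subset\SL_l$, but never on the level.

Let $b$ be the multiple of the Killing form of $\G$ for which the short coroots satisfy $b(\alpha^\vee,\alpha^\vee)=2$. The coroot lattice is then an even lattice. Its vectors of norm $2$ are exactly the short coroots, and for these $\alpha=b(\alpha^\vee,\cdot)$. Long roots have squared length $2$ for the dual form.

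Let $g_v$ be the invariant metric on $X_v$ with least sectional curvature $-1$, and give $X$ the product metric. Let $\mathfrak k\oplus\mathfrak p$ be a Cartan decomposition of the Lie algebra of $\G(k_v)$, and let $\mathfrak a\subset\mathfrak p$ be maximal abelian. A semisimple element of $\G(k_v)$ whose hyperbolic part is conjugate to $\exp H$, with $H\in\mathfrak a$, has translation length $g_v(H,H)^{1/2}$ on $X_v$.

\begin{lem}\label{lem:metric}
On $\mathfrak a$ we have $g_v=\mu_vb$, where $\mu_v$ is the maximum of $\alpha(H)^2/b(H,H)$ over all roots $\alpha$ and nonzero $H\in\mathfrak a$. Moreover $\mu_v\ge1$. In particular, for all $H\in\mathfrak a$ and all roots $\alpha$,
\[
g_v(H,H)\ge b(H,H)\qquad\text{and}\qquad g_v(H,H)\ge\alpha(H)^2.
\]
\end{lem}

\begin{proof}
For an invariant metric $g$, the plane spanned by orthonormal $H,Y\in\mathfrak p$ has curvature $-g((\ad H)^2Y,Y)$. We may conjugate $H$ into $\mathfrak a$. The nonzero eigenvalues of $(\ad H)^2$ on $\mathfrak p$ are then the nonzero numbers $\alpha(H)^2$. This gives the first claim.

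If $v$ is complex, then $\mathfrak a$ is the real span of the coroots and $\mu_v=2$. If $v$ is real, take a Cartan subalgebra containing $\mathfrak a$. Complex conjugation acts on the real span of the coroots as an isometric involution $c$, which permutes the roots and has fixed space $\mathfrak a$. Order the roots lexicographically, beginning with a basis of $\mathfrak a$. The highest root $\theta$ is long, dominant, and nonzero on $\mathfrak a$. The root $c\theta$ has the same restriction to $\mathfrak a$, so it is positive, and hence $(\theta,c\theta)\ge0$. Therefore
\[
\mu_v\ge\bigl|\tfrac12(\theta+c\theta)\bigr|^2=\tfrac12\bigl(2+(\theta,c\theta)\bigr)\ge1.\qedhere
\]
\end{proof}

In particular, if a semisimple $\gamma$ has eigenvalues $a_i$ in the standard representation, then
\begin{equation}\label{eq:length}
\ell(\gamma)^2=2\sum_i(\log|a_i|)^2\ \text{ in }\SL_n(\R),\qquad
\ell(\gamma)=\sum_i\bigl|\log|a_i|\bigr|\ \text{ in }\SU(n,1).
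\end{equation}

\begin{lem}\label{lem:volume}
We have $\log\Vol(M_I)=\dim\G\cdot\log\N(I)+O(1)$. If $\G$ is not simply connected, the inequality $\le$ still holds.
\end{lem}

\begin{proof}
The ratio of $\Vol(M_I)$ to $[\Gamma(\cO_k):\Gamma(I)]$ is bounded above and below. This index is at most the product of the local indices at the primes $v$ dividing $I$. In the simply connected case it equals that product, by strong approximation.

Let $q_v$ be the order of the residue field. For a fixed $v$, the local index at level $v^j$ is $\asymp q_v^{j\dim\G}$. For all but finitely many $v$ it is $q_v^{(j-1)\dim\G}|\G(\mathbf F_{q_v})|=q_v^{j\dim\G}(1+O(q_v^{-2}))$. The lemma follows because $\sum_vq_v^{-2}$ converges.
\end{proof}

The next lemma allows us to look for short geodesics inside subgroups, and to tolerate bounded denominators.

\begin{lem}\label{lem:transfer}
Let $B$ be a finite dimensional $k$-algebra with an $\cO_k$-order $\cO$. Let $\mathrm H$ be a $k$-subgroup of $B^\times$ that is Zariski closed in $B$, and let $f:\mathrm H\to\G$ be a $k$-homomorphism. Fix an integer $q\ge1$ and a real number $\kappa>0$. Suppose that for every nonzero ideal $J$ divisible by some fixed ideal, there is a semisimple $\gamma\in\mathrm H(k)$ with
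\[
\gamma-1\in q^{-1}J\cO\qquad\text{and}\qquad0<\ell(f(\gamma))\le\kappa\log\N(J)+O(1).
\]
If $M$ is congruence, then $\sys(M_I)\le\kappa\log\N(I)+O(1)$ for all $I$.
\end{lem}

\begin{proof}
The entries of $f(\gamma)-1$ are polynomials over $k$, without constant term, in the coordinates of $\gamma-1$. Hence there is an integer $q_0\geq1$ such that, for every $I$, the condition $\gamma-1\in q_0I\cO$ implies $f(\gamma)\in\Gamma(I)$. Choose $I_0$ divisible by the fixed ideal and with $\overline\Gamma(I_0)\subset\Lambda$. Now apply the hypothesis to $J=qq_0I_0I$.
\end{proof}

\section{The Congruence--Length Bounds Theorem}\label{sec:CL}

For a nonzero ideal $I$ put
\[
\eta(I)=\log\N(I)-[k:\Q]\log2.
\]
When $\G$ has index $d$ as in the introduction, put $e=\max\{d,2\}$. Note that
\begin{equation}\label{eq:kappa}
\kappa(d)^2=\frac{2e^3}{\lfloor e^2/4\rfloor}.
\end{equation}

\begin{thm}[Congruence--Length Bounds]\label{thm:CL}
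Let $\gamma\in\Gamma(I)$ be semisimple with $\ell(\gamma)>0$.
\begin{enumerate}
\item[(i)] We have $\ell(\gamma)\ge4\eta(I)/\sqrt\nu$.
\item[(ii)] If $\cG=\SL_n(\R)$, then $\ell(\gamma)\ge\kappa(d)\,\eta(I)$.
\item[(iii)] If $\cG=\SU(n,1)$, then $\ell(\gamma)\ge2e\,\eta(I)$.
\item[(iv)] If $\G$ is not assumed simply connected, then $\ell(\gamma)\ge2\eta(I)/\sqrt\nu$.
\end{enumerate}
\end{thm}

\begin{rem}
The constant in (iv) cannot be improved in general. Let $F_j$ be the Fibonacci numbers. The matrix $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)^{2j}$ is scalar modulo $F_{2j}$, so it has level $F_{2j}$ in $\PGL_2$. Its translation length is $2\log F_{2j}+O(1)$.
\end{rem}

We prove the theorem after two preliminary results. We may assume that $\eta=\eta(I)$ is positive. Choose a maximal $k$-torus $\mathrm T$ containing $\gamma$, with character lattice $X^*$ and cocharacter lattice $X_*$. Let $L/k$ be a finite Galois extension splitting $\mathrm T$. For each embedding $\varphi:L\to\C$ define $H_\varphi\in X_*\otimes\R$ by
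\[
\chi(H_\varphi)=\log|\varphi(\chi(\gamma))|\qquad(\chi\in X^*).
\]
If $\varphi$ lies over the place $v$ of $k$, then $\exp H_\varphi$ is the hyperbolic part of $\gamma$ in $\G(k_v)$. Thus $H_\varphi=0$ when $v\notin V$. When $v\in V$, the number $\mu_vb(H_\varphi,H_\varphi)$ is the square of the translation length $\ell_v$ of $\gamma$ on $X_v$. Write $\E_v$ for the average over the $n_v[L:k]$ embeddings $\varphi$ over $v$.

\begin{prop}\label{prop:mahler}
Whether or not $\G$ is simply connected, every $\chi\in X^*$ with $\chi(\gamma)\ne1$ satisfies
\[
\sum_{v\in V}n_v\,\E_v|\chi(H_\varphi)|\ge2\eta.
\]
\end{prop}

\begin{proof}
The coefficient of $t^{l-i}$ in the characteristic polynomial of $\gamma-1$ lies in $I^i$. Hence the eigenvalues of $\gamma$ are congruent to $1$ modulo $I\cO_L$. They are units because $\gamma\in\SL_l(\cO_k)$. The weights of the faithful representation $\G\subset\SL_l$ generate $X^*$, so $\chi(\gamma)$ is also a unit congruent to $1$ modulo $I\cO_L$. Taking the norm of $\chi(\gamma)-1$ gives
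\[
\N(I)^{[L:k]}\le\prod_\varphi|\varphi(\chi(\gamma))-1|
\le2^{[L:\Q]}\exp\Bigl(\sum_\varphi\max\{\chi(H_\varphi),0\}\Bigr).
\]
Since $\chi(\gamma)$ is a unit, $\sum_\varphi\chi(H_\varphi)=0$. The sum in the exponential therefore equals $\frac12\sum_\varphi|\chi(H_\varphi)|$. Take logarithms and divide by $[L:k]$.
\end{proof}

\begin{lem}\label{lem:lattice}
Let $Y$ be a nonzero sublattice of the coroot lattice, and let $Y^*=\operatorname{Hom}(Y,\Z)$. Let $Q$ be a positive semidefinite quadratic form on $Y^*\otimes\R$ with $Q(\chi)\ge1$ for all nonzero $\chi\in Y^*$. Let $\tr Q$ be its trace with respect to the form dual to $b|_Y$. Then $\tr Q\ge4$, unless $(Y,b)$ is the root lattice $A_1$ or $A_2$. In these two cases $\tr Q\ge2$ and $\tr Q\ge3$, respectively.
\end{lem}

\begin{proof}
Let $r$ be the rank of $Y$. We use two estimates.

First, if $b|_Y=\chi_1^2+\dots+\chi_m^2$ with nonzero $\chi_i\in Y^*$, then
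\begin{equation}\label{eq:squares}
\tr Q=\sum_iQ(\chi_i)\ge m.
\end{equation}
This applies with $m=j+1$ to $A_j=\{x\in\Z^{j+1}:\sum x_i=0\}$, and with $m=4$ to $A_1\oplus A_1$. It also applies with $m\ge4$ to every even lattice of rank one other than $A_1$.

Second, $Q$ is positive definite by Minkowski's theorem. Let $h_r$ be Hermite's constant. The Gram determinant of $Q$ on $Y^*$ is at least $h_r^{-r}$, so the product of the eigenvalues of $Q$ is at least $h_r^{-r}\det Y$. The inequality of arithmetic and geometric means, together with the fact that $Y$ has minimum at least $2$, gives
\begin{equation}\label{eq:hermite}
\tr Q\ge\frac{r(\det Y)^{1/r}}{h_r},\qquad\det Y\ge\Bigl(\frac2{h_r}\Bigr)^r.
\end{equation}
For $r=2,\dots,8$ the values of $h_r^r$ are $\frac43,2,4,8,\frac{64}3,64,256$, and for $r=3$ the only extremal lattice up to scaling is $A_3$ \cite[Chapter 1]{CS}.

If $r=1$, use \eqref{eq:squares}. If $r=2$, then $\det Y\equiv0$ or $3\bmod4$. Determinants $3$ and $4$ give $A_2$ and $A_1\oplus A_1$, while $\det Y\ge7$ gives $\tr Q\ge\sqrt{21}$. If $r=3$, then either $Y=A_3$ or $\det Y\ge5$, and in the latter case $\tr Q\ge3(5/2)^{1/3}>4$. If $4\le r\le8$, then \eqref{eq:hermite} gives $\tr Q\ge2r/h_r^2$, which is at least $4$ by the values listed.

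If $r\ge9$, the root system is classical. In the standard integral coordinates $\varepsilon_i$ on the coroot lattice we have $b=\sum\varepsilon_i^2$ in types $A$, $B$, $D$, and $b=2\sum\varepsilon_i^2$ in type $C$. At least $r$ of the $\varepsilon_i$ are nonzero on $Y$, so \eqref{eq:squares} gives $\tr Q\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CL}]
(i) Since $\G$ is simply connected, $X_*$ is the coroot lattice. Let $Z\subset X^*$ be the saturated subgroup of characters that vanish on every $H_\varphi$. Let $Y\subset X_*$ be its annihilator. Then $Y^*=X^*/Z$, every $H_\varphi$ lies in $Y\otimes\R$, and $Y\ne0$ because $\ell(\gamma)>0$. Define
\[
Q(\chi)=\frac{\nu}{4\eta^2}\sum_{v\in V}\E_v\,\chi(H_\varphi)^2\qquad(\chi\in Y^*\otimes\R).
\]
If $\chi\in X^*\setminus Z$, then $\chi(\gamma)\ne1$. Proposition \ref{prop:mahler} and the Cauchy--Schwarz inequality then give $Q(\chi)\ge1$. So Lemma \ref{lem:lattice} applies, and
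\[
\tr Q=\frac\nu{4\eta^2}\sum_{v\in V}\E_v\,b(H_\varphi,H_\varphi).
\]

We claim that $\ell_v^2\ge s\,b(H_\varphi,H_\varphi)$ for every $\varphi$ over $v\in V$, where $s=2$ if $Y=A_1$, $s=\frac32$ if $Y=A_2$, and $s=1$ otherwise. For $s=1$ this is Lemma \ref{lem:metric}. In the other two cases the norm $2$ vectors of $Y$ are short coroots $\alpha^\vee$. One of them makes an angle of $0$, respectively at most $\pi/6$, with $H_\varphi$. For the corresponding root,
\[
\alpha(H_\varphi)^2=b(\alpha^\vee,H_\varphi)^2\ge s\,b(H_\varphi,H_\varphi),
\]
and $\ell_v^2\ge\alpha(H_\varphi)^2$ by Lemma \ref{lem:metric}. This proves the claim.

In all three cases $s\tr Q\ge4$. Hence
\[
\ell(\gamma)^2=\sum_{v\in V}\ell_v^2\ge\frac{4\eta^2}{\nu}\,s\tr Q\ge\frac{16\eta^2}{\nu}.
\]

(ii) and (iii). Here $\gamma$ is an element of $\Mat_m(D)$. Its eigenvalues are the numbers $\varepsilon_i(\gamma)$, where the $\varepsilon_i$ are the weights of the standard representation. Let $r$ be the number of indices with $\varepsilon_i(\gamma)\ne1$. The kernel of $\gamma-1$ on $D^m$ is a $D$-subspace and $\gamma$ is semisimple, so $d$ divides $r$. Also $r\ge2$, because $\gamma\ne1$ has determinant $1$. Thus $r\ge e$.

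The group $\operatorname{Gal}(L/k)$ permutes the $\varepsilon_i$ up to a common sign. So the numbers $y_i=\varepsilon_i(H_\varphi)$ do not depend, up to order and a common sign, on the choice of $\varphi$ over $v_0$. Summing Proposition \ref{prop:mahler} over the $r$ indices gives
\[
\sum_i|y_i|\ge2r\eta.
\]
By \eqref{eq:length}, this proves (iii).

For (ii), suppose that $r_+$ of the $y_i$ are positive and $r_-$ are negative, so that $r_++r_-\le r$. Since $\sum y_i=0$, each of the two groups has sum at least $r\eta$ in absolute value. By \eqref{eq:length} and Cauchy--Schwarz,
\[
\ell(\gamma)^2\ge2r^2\eta^2\Bigl(\frac1{r_+}+\frac1{r_-}\Bigr)\ge\frac{2r^3}{\lfloor r^2/4\rfloor}\,\eta^2.
\]
The quantity $r^3/\lfloor r^2/4\rfloor$ equals $4r$ for even $r$, and lies between $4r$ and $4r+4$ for odd $r\ge3$. It is therefore increasing in $r$, and (ii) follows from \eqref{eq:kappa}.

(iv) Since $\ell(\gamma)>0$, some root has $\alpha(\gamma)\ne1$. Proposition \ref{prop:mahler} and Lemma \ref{lem:metric} give $2\eta\le\sum_vn_v\ell_v\le\sqrt\nu\,\ell(\gamma)$.
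\end{proof}

\section{Short Elements in Central Simple Algebras}\label{sec:csa}

We now construct elements for which Theorem \ref{thm:CL} is sharp. Recall that a field $F$, whose degree over a number field $K$ equals the degree of a central simple $K$-algebra $B$, embeds in $B$ if and only if it splits $B$ at every place \cite[\S32]{R}. In particular it suffices that $F\otimes_KK_w$ be a field at each place $w$ where $B$ ramifies.

\begin{lem}\label{lem:orders}
Let $\cO$ be an order in a central simple algebra $B$ over a number field $K$. There is an integer $q\geq1$ such that every extension $F/K$ that embeds in $B$ has an embedding that carries $\cO_F$ into $q^{-1}\cO$.
\end{lem}

\begin{proof}
The image of $\cO_F$ lies in a maximal order, and there are finitely many conjugacy classes of maximal orders \cite[\S26]{R}. Choose $q$ so that $q^{-1}\cO$ contains a representative of each class.
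\end{proof}

\begin{prop}\label{prop:inner}
Let $B$ be a central simple $\Q$-algebra of degree $e\ge2$ that splits over $\R$, with an order $\cO$. For every large integer $N$ there is a semisimple $\gamma\in B$ of reduced norm $1$ such that $\gamma-1\in q^{-1}N\cO$, with $q$ as in Lemma \ref{lem:orders}, and such that in $\SL_e(\R)$
\[
\ell(\gamma)=\kappa(e)\log N+O(1).
\]
\end{prop}

\begin{proof}
Let $a=\lfloor e/2\rfloor$, and fix a squarefree integer $c>1$ divisible by every prime that ramifies in $B$. The polynomial
\[
u^e+c(1+Nu)^a
\]
is monic and is Eisenstein at each prime dividing $c$. A root $u$ therefore generates a field of degree $e$ that embeds in $B$. By Lemma \ref{lem:orders} we may assume that $u\in q^{-1}\cO$. The element $\gamma=1+Nu$ has reduced characteristic polynomial
\[
(t-1)^e+cN^et^a.
\]
Its constant term is $(-1)^e$, so $\nr(\gamma)=1$.

Every complex root satisfies $|t-1|^e=cN^e|t|^a$. For large $N$ it follows that either $|t|>2$ and $|t|\asymp N^{e/(e-a)}$, or $|t|<\frac12$ and $|t|\asymp N^{-e/a}$. The product of the roots is $1$, so there are $e-a$ roots of the first kind and $a$ of the second. By \eqref{eq:length},
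\[
\ell(\gamma)=\Bigl(\frac{2e^2}{e-a}+\frac{2e^2}{a}\Bigr)^{1/2}\log N+O(1).
\]
The coefficient is $\kappa(e)$ by \eqref{eq:kappa}.
\end{proof}

Over a general field we must also control the other archimedean places. From now on fix an archimedean place $v_0$ of $k$, and assume that all the other archimedean places are real. We write $|\cdot|_v$ for the usual absolute value on $\R$ or $\C$.

\begin{lem}\label{lem:approx}
For each $\epsilon>0$ there is a constant $C$ with the following property. Given a nonzero ideal $J$, an element $z\in\cO_k$, and points $x_v\in k_v$ for $v\mid\infty$, there is $c\in z+J$ with
\[
|c-x_v|_v\le\epsilon\quad(v\ne v_0),\qquad|c-x_{v_0}|_{v_0}\le C\,\N(J)^{1/n_{v_0}}.
\]
\end{lem}

\begin{proof}
Fix a fundamental domain for $\cO_k$ in $k\otimes\R$ whose coordinates are bounded by $R$. Minkowski's theorem provides a nonzero $\lambda\in J$ with $|\lambda|_v\le\epsilon/R$ for $v\ne v_0$ and $|\lambda|_{v_0}=O(\N(J)^{1/n_{v_0}})$. Multiplying the domain by $\lambda$ gives a fundamental domain for $\lambda\cO_k\subset J$ that satisfies the stated bounds.
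\end{proof}

\begin{prop}\label{prop:quat}
Let $K$ be $k$ or a quadratic extension of $k$. Let $B$ be a quaternion $K$-algebra with an order $\cO$. Assume that $B\otimes_kk_{v_0}$ is $\Mat_2(\R)$ or $\Mat_2(\C)$, and that $B$ ramifies at every archimedean place not over $v_0$. For every nonzero $J\subset\cO_k$ divisible by a certain fixed ideal, there is a semisimple $\gamma\in B$ of reduced norm $1$ such that $\gamma-1\in q^{-1}J\cO$, with $q$ as in Lemma \ref{lem:orders}, and such that on $\HH^2_\R$ or $\HH^3_\R$
\[
0<\ell(\gamma)\le\frac4{n_{v_0}}\log\N(J)+O(1).
\]
\end{prop}

\begin{proof}
Let $\Sigma$ be a nonempty finite set of primes of $k$ that includes those below the ramified primes of $B$. For $v\in\Sigma$ let $\pi_v$ be a uniformizer. Choose an integral $a_v\in k_v$ that is not a square in $K_w$ for any $w\mid v$. If $v$ is unramified in $K$ we can take $a_v=\pi_v$, and otherwise we can take a unit whose square root generates the unramified quadratic extension of $k_v$.

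Fix a large integer $m_0$, and suppose that $m_v=\ord_vJ\ge m_0$ for all $v\in\Sigma$. By the Chinese remainder theorem and Lemma \ref{lem:approx}, there is $c\in J^2$ such that
\begin{itemize}
\item $c\equiv\pi_v^{2m_v}a_v\bmod\pi_v^{2m_v+m_0}$ for $v\in\Sigma$;
\item $-3\le c\le-1$ at the archimedean places other than $v_0$;
\item $5\le|c|_{v_0}=O(\N(J)^{2/n_{v_0}})$.
\end{itemize}
Let $\gamma$ be a root of $t^2-(2+c)t+1$. The discriminant $c(c+4)$ lies in the square class of $a_v$ at each $v\in\Sigma$, because $m_0$ is large. It is negative at the archimedean places other than $v_0$. So $F=K(\gamma)$ is a quadratic extension of $K$ that embeds in $B$.

The element $y=\gamma-1$ satisfies $y^2-cy-c=0$, and $c\in J^2$, so $y\in J\cO_F$. Now apply Lemma \ref{lem:orders}. Since $|2+c|_{v_0}\ge3$, the element $\gamma$ is loxodromic, and $\ell(\gamma)=2\log|c|_{v_0}+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}

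Since $\dim\G=n^2-1$, the lower bound follows from Theorem \ref{thm:CL}(ii) and Lemma \ref{lem:volume}.

Suppose that $M$ is standard and congruence, so that $k=\Q$ and $\G$ is the norm one group of $\Mat_m(D)$. Let $B=D$ if $d\ge2$, and let $B=\Mat_2(\Q)$ if $d=1$. Then $B$ has degree $e$ and splits over $\R$, and $\kappa(e)=\kappa(d)$. The map $\gamma\mapsto\diag(\gamma,1,\dots,1)$ embeds the norm one group of $B$ in $\G$. It preserves translation lengths, by \eqref{eq:length}. Proposition \ref{prop:inner} and Lemma \ref{lem:transfer} give
\[
\sys(M_I)\le\kappa(d)\log\N(I)+O(1),
\]
and Lemma \ref{lem:volume} completes the proof.\qed

\section{Short Elements in Unitary Groups}\label{sec:unitary}

In this section $k$ is totally real and $E/k$ is a totally imaginary quadratic extension. We let $B$ be a central simple $E$-algebra of degree $e\ge2$ with an $\cO_E$-order $\cO$. We let $\tau$ be an involution of $B$ that induces the nontrivial automorphism of $E/k$. We assume that $\tau$ has signature $(e-1,1)$ at $v_0$ and is definite at the other real places. A subscript $v$ denotes completion at a place $v$ of $k$.

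\begin{prop}\label{prop:unitary}
There is an integer $q\ge1$ such that for every nonzero $J\subset\cO_k$ divisible by a certain fixed ideal, there is a semisimple $\gamma\in\SU(B,\tau)(k)$ with
\[
\gamma-1\in q^{-1}J\cO\qquad\text{and}\qquad0<\ell(\gamma)\le2e\log\N(J)+O(1).
\]
\end{prop}

We first need an analogue of Lemma \ref{lem:orders}. Choose a finite set $\Sigma$ of primes of $k$, at least one of which splits in $E$. Take it large enough that each prime $v\notin\Sigma$ is unramified in $E$, and that $(\cO_v,\tau)$ is the endomorphism ring, with its adjoint involution, of a unimodular hermitian $\cO_{E,v}$-lattice of rank $e$. Such a lattice is unique up to isometry: see \cite[\S7]{J} when $v$ is inert, while the split case is immediate.

For $v\in\Sigma$ fix a $k_v$-algebra $C_v$ as follows. It is a field of degree $e$ if $v$ splits in $E$, and it is $k_v^e$ otherwise. Call a field extension $F_0/k$ of degree $e$ \emph{admissible} if
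\[
F_{0,v}\cong C_v\quad(v\in\Sigma),\qquad F_{0,v_0}\cong\R^{e-2}\times\C,\qquad F_{0,v}\cong\R^e\quad(v\mid\infty,\ v\ne v_0).
\]
In that case $F=F_0\otimes_kE$ is a field, as one sees at a split prime in $\Sigma$. Let $\varsigma$ be the nontrivial automorphism of $F/F_0$.

The local--global principle for embeddings of fields with unitary involution is due to Prasad and Rapinchuk \cite{PrR2}. The proof of the next lemma uses the same method, while keeping track of denominators.

\begin{lem}\label{lem:embed}
There is an integer $q\ge1$ such that for every admissible $F_0$, there is an $E$-embedding $\iota:F\to B$ with $\tau\iota=\iota\varsigma$ and $\iota(\cO_F)\subset q^{-1}\cO$.
\end{lem}

\begin{proof}
\emph{Step 1: local embeddings.} We construct, at every place $v$, an $E_v$-embedding $\iota_v:F_v\to B_v$ with $\tau\iota_v=\iota_v\varsigma$.

Let $v\notin\Sigma$ be finite, and let $\beta$ generate the inverse different of $F_{0,v}/k_v$. Since $v$ is unramified in $E$, the lattice $\cO_{F,v}$ is unimodular for the hermitian form $\operatorname{Tr}_{F_v/E_v}(\beta\varsigma(x)y)$. Its action on itself gives $\iota_v$, with $\iota_v(\cO_{F,v})\subset\cO_v$.

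If $v\in\Sigma$ splits in $E$, then $B_v=B_w\times B_w^{\rm op}$ with the exchange involution. The field $C_v$ embeds in $B_w$, which gives $\iota_v$.

At the remaining places $E_v$ is a field. Then $B_v$ is split, because it carries a unitary involution over a local field, and $\tau$ is adjoint to a hermitian form. If $v\ne v_0$, then $F_v=E_v^e$, which we let act diagonally on an orthogonal basis. At $v_0$ the form is the orthogonal sum of a definite form of rank $e-2$ and a hyperbolic plane. We let $F_{v_0}=\C^{e-2}\times(\C\otimes_\R\C)$ act diagonally on an orthogonal basis of the first summand and an isotropic basis of the second.

For $v\in\Sigma$ the embedding of $C_v\otimes_{k_v} E_v$ can be chosen once and for all. So there is an integer $q_1$, independent of $F_0$, with $\iota_v(\cO_{F,v})\subset q_1^{-1}\cO_v$ for all finite $v$.

\emph{Step 2: a global embedding.} The algebra $B$ ramifies only above split primes in $\Sigma$. Hence $F$ embeds in $B$, and we regard it as a subfield. By the Skolem--Noether theorem, the solutions $g\in B$ of
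\begin{equation}\label{eq:intertwine}
\tau(x)g=g\,\varsigma(x)\qquad\text{for all }x\in F
\end{equation}
form a one-dimensional right $F$-vector space whose nonzero elements are invertible. This space is stable under $\tau$, which is $E/k$-semilinear. So it contains a nonzero $\tau$-fixed element $g$, and its $\tau$-fixed elements are exactly those of $gF_0$.

For $y\in B^\times$, the embedding $x\mapsto yxy^{-1}$ is compatible with the involutions exactly when $\tau(y)y$ solves \eqref{eq:intertwine}. This means that $\tau(y)y\in gF_0^\times$. The same holds over each $k_v$.

Any two $E_v$-embeddings of $F_v$ in $B_v$ are conjugate. We may therefore write
\[
\iota_v(x)=y_vxy_v^{-1},\qquad\tau(y_v)y_v=gs_v,\qquad s_v\in F_{0,v}^\times.
\]
For almost all $v$, both $\iota_v$ and the inclusion carry $\cO_{F,v}$ into $\cO_v\cong\Mat_e(\cO_{E,v})$. Each then makes $\cO_{E,v}^e$ a free $\cO_{F,v}$-module of rank one, so we can take $y_v\in\cO_v^\times$. Consequently $s=(s_v)$ is an idele of $F_0$.

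Taking reduced norms gives $\N_{E/k}(\nr y_v)=\nr(g)\,\N_{F_0/k}(s_v)$, where $\nr(g)\in k^\times$. So $\N_{F_0/k}(s)$ is killed by the quadratic idele class character of $E/k$. The composite of that character with $\N_{F_0/k}$ is the quadratic character of $F/F_0$. By class field theory, $s=s_0\,\varsigma(z)z$ for some $s_0\in F_0^\times$ and some idele $z$ of $F$.

Replace $y_v$ by $y_vz_v^{-1}$. This does not change $\iota_v$, and by \eqref{eq:intertwine} it gives $\tau(y_v)y_v=gs_0$ for every $v$. Thus the hermitian forms $\langle gs_0\rangle$ and $\langle1\rangle$ over $(B,\tau)$ are isometric at every place. Hermitian forms over an algebra with unitary involution satisfy the Hasse principle, by Landherr's theorem \cite[Chapter 10, \S6]{S}. Hence $gs_0=\tau(y)y$ for some $y\in B^\times$.

\emph{Step 3: denominators.} Let $\mathrm U$ be the unitary group of $(B,\tau)$. The elements $y_vy^{-1}$, for finite $v$, define a point of $\mathrm U(\mathbf A_f)$. Let $\mathcal K=\mathrm U(\mathbf A_f)\cap\prod_v\cO_v^\times$. By the finiteness of class numbers \cite[Theorem 5.1]{PR}, the group $\mathrm U(\mathbf A_f)$ is a finite union of double cosets $\mathcal K\xi_i\mathrm U(k)$, where the $\xi_i$ do not depend on $F_0$.

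Suppose that $(y_vy^{-1})_v\in\mathcal K\xi_iu$ with $u\in\mathrm U(k)$, and put $\iota(x)=(uy)x(uy)^{-1}$. Then $\iota$ is compatible with the involutions, and
\[
\iota(\cO_F)\subset q_1^{-1}\xi_{i,v}^{-1}\cO_v\xi_{i,v}\qquad\text{for all finite }v.
\]
A single integer $q$ clears these denominators for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unitary}]
Fix a nonzero $\omega\in\cO_E$ with $\tau(\omega)=-\omega$. Then $\Delta=\omega^2\in\cO_k$ is totally negative. For $c=(c_0,\dots,c_{e-2})$ put
\begin{align*}
f_c(u)&=u^e+(1-\Delta u^2)\sum_{j=0}^{e-2}c_ju^j,\\
P_c(t)&=(t-1)^e+4t\sum_{j=0}^{e-2}c_j\,\omega^{e-j}(t-1)^j(t+1)^{e-2-j}.
\end{align*}
Under the substitution $t=\frac{1+\omega u}{1-\omega u}$ we have $P_c(t)=\omega^e(t+1)^ef_c(u)$. We will choose $c_j\in J^{e-j}$, with $|c_j|_{v_0}=O(\N(J)^e)$, so that $f_c$ defines an admissible field.

\emph{Primes in $\Sigma$.} Let $\pi_v$ be a uniformizer, and let $u^e+\sum_{j\le e-2}a_{j,v}u^j$ be a separable polynomial with integral coefficients that defines $C_v$. By Krasner's lemma there is $m_0\ge1$ such that every polynomial of degree at most $e$ congruent to it modulo $\pi_v^{m_0}$ has degree $e$ and also defines $C_v$. Suppose that $m_v=\ord_vJ\ge m_0$ for all $v\in\Sigma$, and require
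\[
c_j\equiv\pi_v^{m_v(e-j)}a_{j,v}\mod\pi_v^{m_v(e-j)+m_0}.
\]
Then $\pi_v^{-m_ve}f_c(\pi_v^{m_v}u)$ is such a polynomial, so $f_c$ defines $C_v$. These congruences confine $c_j$ to a coset in $J^{e-j}$ of an ideal of norm $O(\N(J)^{e-j})$.

\emph{Real places $v\ne v_0$.} Choose a real polynomial $u^e+\sum_{j\le e-2}a_ju^j$ with $e$ distinct real roots. For $c_j=\rho^{e-j}a_j$, the polynomial $\rho^{-e}f_c(\rho u)$ tends to it as $\rho\to0$. Hence the set of $c\in\R^{e-1}$ for which $f_c$ has $e$ distinct real roots contains an open ball. We require $c$ to lie in this ball, which does not depend on $J$.

\emph{The place $v_0$.} Choose a monic real polynomial $\sum_{j\le e-2}a'_ju^j$ with $e-2$ distinct real roots. Put $R=C_1\N(J)^e$, where $C_1$ is a large constant. By Lemma \ref{lem:approx} we can satisfy all the preceding requirements and also have
\[
|c_j-Ra'_j|_{v_0}\le C\,\N(J)^{e-j},
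\]
with $C$ independent of $C_1$ and $J$. The coefficients of $f_c/R$ are then within $O(1/C_1)$ of those of $(1-\Delta u^2)\sum a_j'u^j$. Since $\Delta<0$, once $C_1$ is large enough $f_c$ has $e-2$ simple real roots and one pair of nonreal roots.

The polynomial $f_c$ is irreducible, since $C_v$ is a field for some $v\in\Sigma$. So $F_0=k[u]/(f_c)$ is admissible. Put $\gamma=\frac{1+\omega u}{1-\omega u}\in F$. Then $\varsigma(\gamma)=\gamma^{-1}$ and $F=E(\gamma)$, so the monic polynomial $P_c$ is the minimal polynomial of $\gamma$ over $E$. As $P_c(0)=(-1)^e$, we have $\N_{F/E}(\gamma)=1$. For each $i$, the coefficient of $y^i$ in $P_c(1+y)$ lies in $J^{e-i}\cO_E$. Hence $\gamma-1\in J\cO_F$. Lemma \ref{lem:embed} now carries $\gamma$ to an element of $\SU(B,\tau)(k)$ that lies in $1+q^{-1}J\cO$.

At $v_0$, the nonreal roots of $f_c$ give eigenvalues of $\gamma$ off the unit circle, so $\ell(\gamma)>0$. The coefficients of $P_c$ are $O(\N(J)^e)$ at $v_0$, and hence so are its roots. In $\SU(e-1,1)$ the translation length is twice the logarithm of the largest modulus of an eigenvalue. Therefore $\ell(\gamma)\le2e\log\N(J)+O(1)$.
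\end{proof}

\section{Rank One Orbifolds and the Proof of Theorem \ref{thm:B}}

The groups $\Spin(n,1)$, $\SU(n,1)$, $\Sp(n,1)$ and $F_{4(-20)}$ have dimensions $\frac{n(n+1)}2$, $n(n+2)$, $(n+1)(2n+3)$ and $52$. The lower bounds in Theorem \ref{thm:B} thus follow from Lemma \ref{lem:volume} and Theorem \ref{thm:CL}, using part (iii) in the complex case and part (i) otherwise.

For the upper bounds we use the classification of the possible $k$-groups $\G$; see \cite{T} and \cite[Chapters 6 and 18]{W}. By Lemmas \ref{lem:volume} and \ref{lem:transfer}, it is enough in each case to find a subgroup to which Proposition \ref{prop:quat} or Proposition \ref{prop:unitary} applies, with no change in translation lengths. The subgroups below are automatically compact at the archimedean places other than $v_0$.

\emph{Case 1: Real hyperbolic, $n=2,3$.} Here $\G$ is the norm one group of a quaternion algebra over $k$, and $n_{v_0}=n-1$. Apply Proposition \ref{prop:quat} with $K=k$.

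\emph{Case 2: Real hyperbolic of the first type, $n\ge4$.} Here $\G$ is the spin group of a quadratic form of signature $(n,1)$ at $v_0$. Choose a ternary subform of signature $(2,1)$. Its spin group is the norm one group of a quaternion algebra over $k$, and it preserves a totally geodesic $\HH^2_\R$. Apply Proposition \ref{prop:quat} with $K=k$.

\emph{Case 3: Real hyperbolic of the second type, $n=2m-1\ge5$.} Here $\G$ is the spin group of a skew-hermitian form of rank $m$ over a quaternion algebra that splits at $v_0$. Diagonalize the form. Each diagonal entry gives a real binary quadratic form at $v_0$, and exactly one of these is indefinite. That entry and any other one span a subform of rank $2$ and signature $(3,1)$.

The spin group of this subform is simply connected of type $D_2$. It is therefore the norm one group of a quaternion algebra over a quadratic \'etale $k$-algebra $K$ \cite[\S15]{KMRT}. Its group of points at $v_0$ is $\SL_2(\C)$, so $K$ is a field, and it preserves a totally geodesic $\HH^3_\R$. Proposition \ref{prop:quat} applies with $n_{v_0}=1$.

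\emph{Case 4: Quaternionic hyperbolic.} Here $\G$ is the unitary group of a hermitian form over a quaternion algebra, of signature $(n,1)$ at $v_0$. The unitary group of a binary subform of signature $(1,1)$ has type $C_2=B_2$. So it is the spin group of a quadratic form of signature $(4,1)$. It preserves a quaternionic line, which has constant curvature $-1$. Continue as in Case 2.

\emph{Case 5: Octonionic hyperbolic.} Here $\G$ is the automorphism group of an Albert algebra. Over a number field every Albert algebra is reduced \cite[\S5.8]{SV}. It is therefore the algebra of $3\times3$ matrices over an octonion algebra $C$ that are hermitian with respect to some $\diag(\lambda_1,\lambda_2,\lambda_3)$. At $v_0$ the norm form $n_C$ is definite and the $\lambda_i$ do not all have the same sign, say $\lambda_1\lambda_2<0$.

The stabilizer of the third diagonal idempotent is the spin group of $\langle1\rangle\perp\lambda_1\lambda_2n_C$ \cite[\S7.1]{SV}, and this is $\Spin(8,1)$ at $v_0$. It preserves an octonionic line, which has constant curvature $-1$. Continue as in Case 2.

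\emph{Case 6: Complex hyperbolic.} Here $\G=\SU(W,h)$, where $W=D^m$, the center $E$ of $D$ is a totally imaginary quadratic extension of $k$, and $h$ has signature $(n,1)$ at $v_0$. If $d=1$, let $W_0$ be a plane of signature $(1,1)$.

If $d\ge2$, identify $W\otimes_kk_{v_0}$ with the space of complex $(n+1)\times d$ matrices, so that $h(w,w)$ corresponds to the Gram matrix of the columns of $w$. The condition that this matrix have signature $(d-1,1)$ defines a nonempty open set. By density this set contains some $w\in W$, and we put $W_0=wD$.

In both cases $B=\operatorname{End}_D(W_0)$, with its adjoint involution $\tau$, has degree $e$ and satisfies the hypotheses of Section \ref{sec:unitary}. The inclusion $\SU(B,\tau)\subset\G$ preserves translation lengths, by \eqref{eq:length}. Proposition \ref{prop:unitary} gives $\sys(M_I)\le2e\log\N(I)+O(1)$.

Apart from the trialitarian forms, these cases exhaust the classification.\qed

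\section{Proofs of Theorem \ref{thm:C} and Corollary \ref{cor:D}}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For any $V$, Theorem \ref{thm:CL}(i) and Lemma \ref{lem:volume} give
\begin{equation}\label{eq:product}
\sys(M_I)\ge\frac{4}{\sqrt\nu\,\dim\G}\log\Vol(M_I)-c.
\end{equation}
For Hilbert modular varieties this is the constant $4/(3\sqrt{[k:\Q]})$ of \cite{M1}. When $\cG$ is simple, $\sqrt\nu\,\dim\G=\dim\cG$, and we obtain the stated inequality. Using Theorem \ref{thm:CL}(iv) in place of (i) gives the assertion about isogenous groups.

It remains to prove optimality. If $\cG$ is complex, take $\G$ split over $k=\Q(i)$. Otherwise take $k=\Q$, and choose a $\Q$-form $\G$ whose $\Q$-rank equals its $\R$-rank; such a form exists by \cite[Theorem 1]{PrR1}. In either case a maximal $k$-split torus is maximal split over $k_{v_0}$.

The highest relative root $\lambda$ is not multipliable. So there is a $k$-homomorphism $f:\SL_2\to\G$ that restricts to the coroot $\lambda^\vee$ on the diagonal torus \cite[Th\'eor\`eme 7.2]{BT}. By Lemma \ref{lem:metric}, $\lambda$ has length $1$ for $g_{v_0}$, so $\lambda^\vee$ has length $2$. Hence $f$ preserves translation lengths. Let $M$ be any congruence manifold in the commensurability class defined by $\G$. Proposition \ref{prop:quat} for $B=\Mat_2(k)$, together with Lemmas \ref{lem:transfer} and \ref{lem:volume}, gives
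\[
\sys(M_I)\le\frac4{n_{v_0}}\log\N(I)+O(1)=\frac4{\dim\cG}\log\Vol(M_I)+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
The entropy $\delta$ is the length of the sum of the positive restricted roots, counted with multiplicity. In our normalization $\delta=n$ for $\HH^n_\C$, and $\delta^2=n(n^2-1)/6$ for $\SL_n(\R)/\SO(n)$.

Let $E$ be an imaginary quadratic field. Let $D$ be the central division $E$-algebra with invariants $\frac1{n+1}$ and $-\frac1{n+1}$ at the two primes above some split rational prime, and invariant $0$ elsewhere. It has degree $n+1$ and trivial corestriction to $\Q$, so it carries a unitary involution \cite[Theorem 3.1]{KMRT}. After twisting by a suitable symmetric element, we may assume that the involution has signature $(n,1)$.

The associated special unitary group has no nontrivial rational unipotent elements, so its arithmetic quotients are compact. A deep enough congruence subgroup gives a closed complex hyperbolic manifold of index $n+1$. By Theorem \ref{thm:B},
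\[
\sigma(\HH^n_\C)\ge\frac n2\cdot\frac{2(n+1)}{n(n+2)}=\frac{n+1}{n+2}.
\]

Likewise, a division algebra of degree $n$ over $\Q$ that splits over $\R$ gives closed special linear manifolds of index $n$. Since $\kappa(n)\ge\sqrt{8n}$, Theorem \ref{thm:A} gives
\[
\sigma\bigl(\SL_n(\R)/\SO(n)\bigr)\ge\frac12\sqrt{\frac{n(n^2-1)}6}\cdot\frac{\sqrt{8n}}{n^2-1}
=\frac{n}{\sqrt{3(n^2-1)}}>\frac1{\sqrt3}.\qedhere
\]
\end{proof}

\end{document}
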